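\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bff}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\Ds}{\mathcal D_{\rm sol}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On degrees of algebraic numbers\\ with three conjugates summing to zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dubickas--Smyth problem: which degrees can an algebraic number
have if three of its conjugates sum to zero? We determine the possible sets
of prime divisors of the degree. A non-empty finite set of primes occurs
unless it consists of a single prime other than $3$. The same question is
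answered for every linear relation with coefficients $\pm1$.

For numbers expressible by radicals, we also find all degrees that are
products of two primes. For arbitrary algebraic numbers, the least odd
degree not divisible by $3$ is $55$.
\end{abstract}

\section{Introduction}\label{introduction}

Let $\D$ be the set of degrees over $\bq$ of algebraic numbers having three
distinct conjugates with
$$
\alpha_1+\alpha_2+\alpha_3=0 .
$$
Dubickas and Smyth \cite{DS} asked whether every element of $\D$ is divisible
by $3$. Stong \cite{St} gave a counterexample of degree $20$. This left the
problem of describing $\D$.

Later work has mainly excluded degrees. Dubickas and Jankauskas \cite{DJ}
treated degrees up to $8$. Virbalas \cite{Vir} excluded $2p$ for primes
$p\ge5$. Baron\.enas, Drungilas and Jankauskas \cite{BDJ} excluded $16$, so
that $20$ is the least element of $\D$ prime to $3$. The examples recorded in
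their account of the open cases \cite[Sect.~5]{BDJ} all have degree divisible
by $3$ or by $20$.

We show that the primes $2$, $3$ and $5$ are not needed. For \emph{any} two
distinct primes $p$ and $q$, the set $\D$ contains $p^aq^b$ as soon as $a$
and $b$ exceed an explicit bound. Together with the elementary obstruction
for prime powers, this settles which sets of primes can make up an element of
$\D$ (Theorem \ref{thmain}). In particular, $\D$ is not the set of multiples
of finitely many numbers. The proof works for any number of conjugates and
any signs, for instance for $\alpha_1+\alpha_2=\alpha_3$.

The construction has two steps. We first produce the relation in a
representation of a $q$-group in characteristic $p$. We then carry it over to
characteristic zero by extending this group by a $p$-group.

For a solvable Galois group and a degree $pq$ prime to $3$, the second step
accounts for all the degrees that occur. The answer is then given by a Fermat
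congruence (Theorem \ref{thpq}). It yields infinitely many degrees $pq$,
beginning with $55$.

We do not obtain a complete list of the elements of $\D$. For example, we do
not decide whether $28\in\D$.

The translation of such questions into the language of permutation modules is
standard, see Girstmair \cite{Gir}. The different question of which
coefficients can occur when the degree is unrestricted was raised by Smyth
\cite{Sm} and answered by Ellenberg and Hardt \cite{EH}.

\section{Degrees of algebraic numbers with a linear relation between
conjugates}\label{sec:main}

Throughout, $k\ge3$ and $\ep=(\ep_1,\dots,\ep_k)$ with $\ep_i=\pm1$. We put
$s(\ep)=\ep_1+\dots+\ep_k$.

\begin{definition}
The set $\D(\ep)$ consists of the degrees of algebraic numbers $\alpha$ that
have pairwise distinct conjugates $\alpha_1,\dots,\alpha_k$ with
\begin{equation}
\ep_1\alpha_1+\dots+\ep_k\alpha_k=0.
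\label{relation}
\end{equation}
Its subset $\Ds(\ep)$ is obtained by requiring the normal closure of
$\bq(\alpha)$ to have a solvable Galois group. For $\ep=(1,1,1)$ we write
$\D$ and $\Ds$.
\end{definition}

The first lemma is well known (compare \cite[Sect.~5]{BDJ}).

\begin{lemma}\label{lemmult}
The sets $\D(\ep)$ and $\Ds(\ep)$ are closed under multiplication by positive
integers.
\end{lemma}

\begin{proof}
Let $\alpha$ have degree $d$ and satisfy \eqref{relation}, let $L$ be the
normal closure of $\bq(\alpha)$, and let $m\ge1$. Choose a prime
$l\equiv1\pmod m$ unramified in $L$. Let $\theta$ generate the subfield of
degree $m$ of the $l$-th cyclotomic field. This cyclic field is linearly
disjoint from $L$. So for $c\in\bz$ the conjugates of $\alpha(c+\theta)$ are
all the products $\alpha'(c+\theta')$, where $\alpha'$ and $\theta'$ are
conjugates of $\alpha$ and $\theta$. These are $dm$ different linear
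polynomials in $c$. Hence they take distinct values for all but finitely many
$c$. The numbers $\alpha_i(c+\theta)$ satisfy \eqref{relation}, and
solvability is preserved.
\end{proof}

The next lemma passes from characteristic $p$ to characteristic zero. It
develops the familiar example
$(\theta_1-\theta_2)+(\theta_2-\theta_3)+(\theta_3-\theta_1)=0$. We use
Shafarevich's theorem that every finite solvable group is a Galois group over
$\bq$ (see \cite[Ch.~IX, \S6]{NSW}).

\begin{lemma}\label{lemlift}
Let a finite solvable group $Q$ act linearly on a finite vector space $V$
over $\bff_p$. Let $O\neq\{0\}$ be an orbit, and suppose that
$v_1,\dots,v_k\in O$ satisfy
$$
\ep_1v_1+\dots+\ep_kv_k=0 .
$$
Assume either that the $v_i$ are pairwise distinct or that $\ep=(1,1,1)$.
Then $|V|\cdot|O|\in\Ds(\ep)$.
\end{lemma}

\begin{proof}
The solvable group $G=V\rtimes Q$ acts on $V$ by affine maps. Write
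$G={\rm Gal}(L/\bq)$, let $\eta$ generate a normal basis of $L$, and put
$$
\theta_x=\sum_{g\in G,\ g\cdot0=x}g(\eta),\qquad x\in V .
$$
These numbers are linearly independent over $\bq$, and
$g(\theta_x)=\theta_{g\cdot x}$. The group $G$ is transitive on the
$|V|\cdot|O|$ pairs $(x,y)$ with $y-x\in O$. The corresponding numbers
$\theta_y-\theta_x$ are pairwise distinct, so they form a full set of
$|V|\cdot|O|$ conjugates.

Put $x_0=0$ and $x_i=x_{i-1}+\ep_iv_i$, so that $x_k=0$. Then
$$
\alpha_i=\ep_i(\theta_{x_i}-\theta_{x_{i-1}})
$$
is one of these conjugates, and it belongs to a pair with $y-x=v_i$. The sum
$\sum\ep_i\alpha_i$ telescopes to $0$. If the $v_i$ are distinct, so are the
$\alpha_i$. If $\ep=(1,1,1)$, the points $x_0,x_1,x_2$ are distinct because
no $v_i$ is zero, and again the $\alpha_i$ are distinct.
\end{proof}

Taking $V$ to be a finite field and $Q=O$ a subgroup of its multiplicative
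group, we get for example
\begin{equation}
\begin{array}{c|c|c|c}
V & |O| & \text{relation} & \text{degree}\\ \hline
\bff_5 & 4 & 1+1+3=0 & 20\\
\bff_{11} & 5 & 1+1+9=0 & 55\\
\bff_8 & 7 & 1+\omega+\omega^3=0 & 56
\end{array}
\label{examples}
\end{equation}
To reach arbitrary pairs of primes we use non-commutative groups $Q$.

\begin{theorem}\label{thmodp}
Let $p\neq q$ be primes, and let $n$ be a power of $q$ with
$$
n\ge 2p^2(4q+k).
$$
Then the $q$-group $Q=(\bz/q)^n\rtimes\bz/n$, in which $\bz/n$ permutes the
factors cyclically, has a representation $V$ over $\bff_p$ of dimension at
most $2n(q-1)$ with the following property. Some orbit contains pairwise
distinct vectors $v_1,\dots,v_k$ with $\sum\ep_iv_i=0$.
\end{theorem}

\begin{proof}
The vectors are constructed in Sect.~\ref{subsec:wreath}.
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{thmain}
{\rm (a)} If $p\ne q$ are primes, then
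$$
p^aq^b\in\Ds(\ep)\quad\text{for all}\quad a,b\ge 4p^2q^2(4q+k).
$$

{\rm (b)} A non-empty finite set $S$ of primes is the set of prime divisors
of an element of $\D(\ep)$ if and only if either $|S|\ge2$, or $S=\{p\}$ and
$p$ divides $s(\ep)$. The same holds for $\Ds(\ep)$.

In particular, an integer $d>1$ has a power in $\D$ if and only if $d$ is not
a power of a prime other than $3$.
\end{theorem}

\begin{proof}
(a) Take the least $n$ allowed in Theorem \ref{thmodp}, so that
$n<2p^2q(4q+k)$. Then $|V|=p^{a_0}$ with $a_0\le2n(q-1)$. The size of the
orbit divides $q^nn$, so it equals $q^{b_0}$ with $b_0\le2n$. Both exponents
are less than $2nq<4p^2q^2(4q+k)$. Now apply Lemmas \ref{lemlift} and
\ref{lemmult}.

(b) There are three cases.

{\bf Case 1: $|S|\ge2$.} Apply (a) to two of the primes and multiply by the
others, using Lemma \ref{lemmult}.

{\bf Case 2: $S=\{p\}$ and $p\mid s(\ep)$.} Let $W$ be a vector space over
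$\bff_p$ with basis $w_1,\dots,w_{k-1}$, and put
$w_k=-\ep_k\sum_{i<k}\ep_iw_i$. Since $k\ge3$, the vectors $w_1,\dots,w_k$
are distinct. Let $Q=W$ act on $V=\bff_p\oplus W$ by
$w'\cdot(\lambda,w)=(\lambda,w+\lambda w')$. The vectors $v_i=(1,w_i)$ lie in
one orbit and satisfy $\sum\ep_iv_i=0$. Lemma \ref{lemlift} gives
$p^{2k-1}\in\Ds(\ep)$.

{\bf Case 3: $S=\{p\}$ and $p\nmid s(\ep)$.} No power of $p$ lies in
$\D(\ep)$, by Lemma \ref{lemfix}(ii) below.
\end{proof}

We turn to the smallest exponents, $a=b=1$, for the relation with three
terms.

\begin{theorem}\label{thpq}
Let $q<p$ be primes different from $3$. Then $pq\in\Ds$ if and only if
\begin{equation}
q\mid p-1\quad\text{and}\quad 1+u+v=0\ \text{ for some }u,v\in\bff_p
\text{ with }u^q=v^q=1.
\label{wendt}
\end{equation}
For $q=2$ there is no such $p$. For each $q\ge5$ such primes $p$ exist, and
all of them satisfy $p\le(2^q+1)/3$.
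\end{theorem}

\begin{proof}
If \eqref{wendt} holds, apply Lemma \ref{lemlift} to $V=\bff_p$ and to the
group $Q=O$ of $q$-th roots of unity. The converse is proved in
Sect.~\ref{subsec:pq}. For $q=2$, the equation $1\pm1\pm1=0$ forces $p=3$.
The assertions for $q\ge5$ are proved in the Appendix.
\end{proof}

The second condition in \eqref{wendt} says that $x^m+y^m+z^m=0$, where
$m=(p-1)/q$, has a solution in $\bff_p$ with $xyz\ne0$. This is the condition
studied by Sophie Germain and Wendt, see \cite{Rib}.

\begin{corollary}
The set $\D$ contains infinitely many pairwise coprime products of two
primes. Its least odd element not divisible by $3$ is $55$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thpq}, by taking each new $q$
larger than all primes used before. We have $55\in\D$ by \eqref{examples}.
Every integer $d$ prime to $6$ with $1<d<55$ is a prime power or equals $35$.
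Prime powers are excluded by Theorem \ref{thmain}, and $35$ is excluded in
Sect.~\ref{subsec:35}.
\end{proof}

\section{Relations in finite groups}\label{sec:groups}

This section supplies the proofs postponed above.

\subsection{Permutation modules and reduction modulo a prime.}
\label{subsec:general}

Let a finite group $G$ act transitively on a set $X$, and let $T\subset X^k$
be non-empty and $G$-invariant. For a field $F$, put
$$
U(F)=\Big\{f:X\to F\ \Big|\ \sum_i\ep_if(x_i)=0\ \text{ for all }
(x_1,\dots,x_k)\in T\Big\}.
$$
This is a $G$-invariant vector space. We call $(G,X,T)$ \emph{singular} if
$U(\bc)\ne0$.

A relation \eqref{relation} gives a singular triple as follows. Let $X$ be
the set of conjugates of $\alpha$. Let $G$ be any transitive subgroup of the
Galois group, regarded as a permutation group on $X$. Let $T$ be the
$G$-orbit of $(\alpha_1,\dots,\alpha_k)$. Then the inclusion $X\to\bc$ is a
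non-zero element of $U(\bc)$.

The following argument is standard, and we claim no novelty for the
obstruction in (ii). Compare \cite{BDJ}.

\begin{lemma}\label{lemfix}
Let $(G,X,T)$ be singular and let $p$ be a prime.

{\rm (i)} Every $p$-subgroup of $G$ fixes a non-zero element of $U(\bff_p)$.

{\rm (ii)} If $|X|$ is a power of $p$, then $p\mid s(\ep)$.
\end{lemma}

\begin{proof}
The equations defining $U$ have integer coefficients, and their rank cannot
increase under reduction modulo $p$. So $U(\bff_p)\neq0$. A $p$-group acting
on a non-zero vector space over $\bff_p$ has a non-zero fixed vector, which
gives (i). In (ii), a Sylow $p$-subgroup is transitive on $X$. By (i), the
space $U(\bff_p)$ then contains a non-zero constant, and so $s(\ep)=0$ in
$\bff_p$.
\end{proof}

\subsection{Wreath products and their relations modulo $p$.}
\label{subsec:wreath}

We prove Theorem \ref{thmodp}. The vectors $v_i$ will come from a linear
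recurrence of order two with period $n$, whose coefficients are sums of roots
of unity.

Two of the signs $\ep_i$ agree. After renumbering, and changing all signs if
necessary, we may assume $\ep_1=\ep_2=1$. Let $\mu$ be the group of $q$-th
roots of unity in $\overline{\bff}_p$, and let $F=\bff_p(\mu)$. Then
$[F:\bff_p]\le q-1$.

We call an element $u=(u_3,\dots,u_k)\in\mu^{k-2}$ a \emph{letter}, and put
$$
t(u)=\sum_{i=3}^k\ep_iu_i,\qquad
A(u)=\begin{pmatrix}0&1\\-1&-t(u)\end{pmatrix}\in{\rm SL}_2(F).
$$
The \emph{value} of a word is the product of the matrices of its letters, in
the order written. Let $e$ be the letter $(1,\dots,1)$. For $3\le i\le k$ and
$\zeta\in\mu$, let $e_i(\zeta)$ be the letter with $u_i=\zeta$ and all other
entries equal to $1$. Fix $\zeta_0\in\mu$ with $\zeta_0\neq1$.

\begin{lemma}\label{lemword}
For every $n\ge2p^2(4q+k)$ there is a word of length $n$ and value $1$ that
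contains each of the letters $e,e_3(\zeta_0),\dots,e_k(\zeta_0)$.
\end{lemma}

\begin{proof}
The matrix $A=A(e)$ lies in ${\rm SL}_2(\bff_p)$. Its order $r$ divides one
of $p-1$, $p+1$, $2p$, so $r\le2p$. Write
$$
E^+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
E^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
$$
Multiplying out gives
$$
A^{-1}A(u)=E^+\big(t(u)-t(e)\big),\qquad A(u)A^{-1}=E^-\big(t(e)-t(u)\big).
$$
Hence the words $e^{r-1}e_i(\zeta)$ and $e_i(\zeta)e^{r-1}$, both of length
$r$, have the values
\begin{equation}
E^+\big(\ep_i(\zeta-1)\big)\quad\text{and}\quad E^-\big(\ep_i(1-\zeta)\big).
\label{blocks}
\end{equation}

Take $i=3$ and concatenate the words of each kind over all $\zeta\in\mu$.
Since $\sum_\zeta(\zeta-1)=-q$, we get two words of length $rq$ with values
$E^+(-\ep_3q)$ and $E^-(\ep_3q)$. As $q\neq0$ in $\bff_p$, their powers with
exponent less than $p$ give all $E^{\pm}(x)$ with $x\in\bff_p$. Every element
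of ${\rm SL}_2(\bff_p)$ is a product of at most four such matrices. So there
is a word $W_1$ of value $A^{-n}$ whose length is divisible by $r$ and is at
most $4rpq$.

By \eqref{blocks}, the word
$$
W_2=\prod_{i=3}^k\big(e^{r-1}e_i(\zeta_0)\big)^p
$$
has value $1$. Its length is $rp(k-2)$. The length $h$ of $W_1W_2$ is
therefore divisible by $r$, and $h<rp(4q+k)\le n$. The word $W_1W_2e^{n-h}$
has length $n$ and value $A^{-n}A^{n-h}=1$, and it contains the required
letters.
\end{proof}

Write the word of Lemma \ref{lemword} as $u^{(n-1)}\cdots u^{(1)}u^{(0)}$.
Let $c_0,c_1$ be a basis of the space $F^2$ of row vectors, and define
\begin{equation}
c_{j+2}=-c_j-t(u^{(j)})\,c_{j+1},\qquad 0\le j\le n-1 .
\label{recurrence}
\end{equation}
The matrix with rows $c_{j+1},c_{j+2}$ equals $A(u^{(j)})$ times the matrix
with rows $c_j,c_{j+1}$. Hence any two consecutive $c_j$ are linearly
independent over $F$. Since the word has value $1$, we have $c_n=c_0$ and
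$c_{n+1}=c_1$. So we may read the index $j$ modulo $n$, and
\eqref{recurrence} holds for every $j\in\bz/n$.

Let $V$ be the space of all sequences $(z_j)_{j\in\bz/n}$ with $z_j\in F^2$.
Its dimension over $\bff_p$ is at most $2n(q-1)$. The group
$Q=\mu^{\bz/n}\rtimes\bz/n$ acts on $V$ by multiplying the terms by roots of
unity and shifting the index. The vectors
$$
v_1=(c_j)_j,\qquad v_2=(c_{j+2})_j,\qquad
v_i=\big(u^{(j)}_ic_{j+1}\big)_j\quad(3\le i\le k)
$$
lie in one orbit. Equation \eqref{recurrence} says exactly that
$\sum\ep_iv_i=0$.

It remains to check that these vectors are distinct.

For $i\ge3$, the vector $v_i$ differs from $v_1$ and from $v_2$, because
$c_{j+1}$ is proportional to neither $c_j$ nor $c_{j+2}$.

For distinct $i,i'\ge3$, the vectors $v_i$ and $v_{i'}$ differ at any
position $j$ with $u^{(j)}=e_i(\zeta_0)$.

Finally, $t(e)\ne t(e_3(\zeta_0))$, so $t(u^{(j)})\neq0$ for some $j$. For
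this $j$, equation \eqref{recurrence} shows that $c_{j+2}$ is not
proportional to $c_j$. Hence $v_1\ne v_2$.

Theorem \ref{thmodp} is proved.

\subsection{Transitive groups of degree $pq$.}\label{subsec:pq}

From now on $\ep=(1,1,1)$. A permutation group is \emph{minimal transitive}
if it is transitive and none of its proper subgroups is.

\begin{lemma}\label{lempq}
Let $q<p$ be primes different from $3$. Let $(G,X,T)$ be singular, where
$|X|=pq$ and each triple in $T$ consists of three distinct points. If $G$ is
a minimal transitive permutation group on $X$ and is not simple, then
\eqref{wendt} holds.
\end{lemma}

\begin{proof}
Let $M$ be a proper non-trivial normal subgroup of $G$. It is intransitive by
minimality. So it has $l'$ orbits of size $l$, where $\{l,l'\}=\{p,q\}$. We
call these orbits blocks.

A Sylow $l$-subgroup $P$ of $M$ is transitive on each block, and
$G=M\,N_G(P)$ by the Frattini argument. Hence $N_G(P)$ is transitive on $X$,
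and so $P$ is normal in $G$. Let $N$ be the centre of $P$. It is a
non-trivial abelian normal subgroup of $G$, and its orbits are the blocks.
For a block $B$, let $N_B$ be the kernel of the action of $N$ on $B$. It has
index $l$ in $N$.

Choose a non-zero $f\in U(\bc)$ and a character $\chi$ of $N$ with
$f(\nu x)=\chi(\nu)f(x)$ for all $\nu\in N$ and $x\in X$. If $\chi$ were
trivial, $f$ would be a function on the set of blocks. Lemma
\ref{lemfix}(ii), applied to this set and to the image of $T$, would give
$l'=3$. So $\chi$ is non-trivial. If $f$ is not identically zero on a block
$B$, then it is nowhere zero on $B$, and $N_B=\ker\chi$.

Equality of the groups $N_B$ is a $G$-invariant equivalence relation on the
blocks. Since the number of blocks is prime, there are two cases.

{\bf Case 1: the groups $N_B$ are pairwise distinct.} Then the support of $f$
is a single block $B$. Translating $f$, we see that every block is the
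support of an element of $U(\bc)$. So no triple of $T$ meets a block in
exactly one point, and therefore every triple lies within one block. Apply
Lemma \ref{lemfix}(ii) to the action of $N$ on $B$ and the triples in $B$,
which form a non-empty set by transitivity. We get $l=3$, a contradiction.

{\bf Case 2: the groups $N_B$ coincide.} Then they are trivial, and $|N|=l$.
Choose $g\in G$, of order a power of $l'$, which permutes the blocks
cyclically. The group $N\langle g\rangle$ is transitive on $X$.

Suppose that $g$ commutes with $N$. Then $N\langle g\rangle$ is abelian and
transitive, so it has order $pq$. It has a common eigenfunction in $U(\bc)$.
After scaling, the values of this function are $pq$-th roots of unity. But if
three complex numbers of modulus $1$ sum to zero, their ratios are primitive
cube roots of unity. This contradicts $3\nmid pq$.

So $g$ induces a non-trivial automorphism of $N$ whose order is a power of
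$l'$. Therefore $l'\mid l-1$. This means that $l=p$, $l'=q$ and $q\mid p-1$.

By Lemma \ref{lemfix}(i), the space of $N$-invariant elements of $U(\bff_p)$
is non-zero. It consists of functions on the set of blocks, which we identify
with $\bz/q$ by means of $g$, and it is invariant under shifts. Since $x^q-1$
splits over $\bff_p$, this space contains a function $j\mapsto\omega^j$ with
$\omega^q=1$. Evaluating it on a triple from $T$ gives
$\omega^{j_1}+\omega^{j_2}+\omega^{j_3}=0$, and \eqref{wendt} follows.
\end{proof}

Now let $pq\in\Ds$, and take a minimal transitive subgroup $G$ of the Galois
group. It is solvable of composite order, so it is not simple. Lemma
\ref{lempq} gives \eqref{wendt}, as required in Theorem \ref{thpq}.

\subsection{Degree $35$.}\label{subsec:35}

Suppose that $35\in\D$. Form $(G,X,T)$ as in Sect.~\ref{subsec:general}, with
$G$ minimal transitive. Since $5\nmid6$, Lemma \ref{lempq} shows that $G$ is
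simple.

If $G$ is imprimitive, it acts faithfully on $5$ or $7$ blocks. Its order is
divisible by $35$, so $G=A_7$. If $G$ is primitive, it is one of $A_7$, $A_8$
and $A_{35}$, by the list in \cite[Appendix~B]{DM}. The last two are not
minimal transitive. Indeed, $A_8$ acts on the partitions of eight points into
two halves, and $A_7$ is transitive on these, while $A_{35}$ contains a
$35$-cycle. So $G=A_7$ in all cases. Its subgroups of index $35$ are the
stabilizers of $3$-element subsets. Thus $X$ is the set of $3$-element
subsets of a set of seven points.

The orbits of $A_7$ on ordered pairs of distinct elements of $X$ are given by
$|x\cap y|=2,1,0$. The corresponding graphs have valencies $12$, $18$, $4$.
The module $\br^X$ is the sum of the constants and three pairwise
non-isomorphic irreducible modules, the eigenspaces of the Johnson scheme
$J(7,3)$. On these three modules the graphs have the eigenvalues
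$$
(5,-3,-3),\qquad(0,-3,2),\qquad(-3,3,-1),
$$
see \cite[Sect.~9.1]{BCN}.

The space $U(\br)$ is non-zero and contains no non-zero constant. So it
contains one of the three modules, say $E$. Let $e_x$ be the orthogonal
projection to $E$ of the indicator function of $x\in X$. These vectors have
the same non-zero length, and $e_x+e_y+e_z=0$ for $(x,y,z)\in T$. So the
cosine of the angle between $e_x$ and $e_y$ is $-1/2$.

On the other hand, this cosine is the eigenvalue on $E$ of the graph
containing $(x,y)$, divided by its valency. The possible values are
$$
\Big(\frac5{12},-\frac16,-\frac34\Big),\qquad
\Big(0,-\frac16,\frac12\Big),\qquad
\Big(-\frac14,\frac16,-\frac14\Big).
$$
None of them equals $-1/2$. Hence $35\notin\D$.

\section{Appendix: Norms of sums of three roots of unity}\label{appendix}

We prove the last assertion of Theorem \ref{thpq}. The numbers below are
classical factors of Wendt's determinant, see \cite{Rib}.

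Let $q\ge5$ be prime, let $\zeta=\exp(2\pi i/q)$, and put
$$
R_j=N_{\bq(\zeta)/\bq}(1+\zeta+\zeta^j),\qquad 0\le j\le q-1 .
$$
These integers are non-zero because $q\ne3$. They are positive because
$\bq(\zeta)$ is totally complex.

Suppose that $p$ satisfies \eqref{wendt}. Since $p\ne3$, one of $u$ and $v$,
say $u$, is different from $1$. Then $v=u^j$ for some $j$. The homomorphism
$\bz[\zeta]\to\bff_p$ with $\zeta\mapsto u$ sends $1+\zeta+\zeta^j$ to zero,
so $p\mid R_j$.

Evaluating the $q$-th cyclotomic polynomial at $-2$ gives
$$
R_0=R_1=\frac{2^q+1}{3}.
$$
For $j\ge2$, the sum of $|1+\xi+\xi^j|^2$ over all $q$-th roots of unity
$\xi$ equals $3q$, and $\xi=1$ contributes $9$. The inequality between the
arithmetic and geometric means gives
$$
R_j\le\Big(\frac{3q-9}{q-1}\Big)^{(q-1)/2}<3^{(q-1)/2}<\frac{2^q+1}{3}.
$$
Hence $p\le(2^q+1)/3$.

Conversely, let $p$ be any prime divisor of $(2^q+1)/3$. As $3\nmid q$, the
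number $2^q+1$ is not divisible by $9$, so $p\neq3$. Then $-2$ has order
exactly $q$ in $\bff_p^{*}$. Therefore $q\mid p-1$, and \eqref{wendt} holds
with $u=1$ and $v=-2$.

For $q=5$ these estimates leave only $p=11$, and for $q=7$ only $p=43$. The
corresponding degrees are $55$ and $301$.

\begin{thebibliography}{99}

\bibitem{BDJ} \v Z. Baron\.enas, P. Drungilas, J. Jankauskas,
\emph{No three algebraic conjugates of degree sixteen sum to zero},
Preprint, 2026, arXiv:2608.03583.

\bibitem{BCN} A.E. Brouwer, A.M. Cohen, A. Neumaier,
\emph{Distance-regular graphs}, Springer, 1989.

\bibitem{DM} J.D. Dixon, B. Mortimer,
\emph{Permutation groups}, Graduate Texts in Mathematics \textbf{163},
Springer, 1996.

\bibitem{DJ} A. Dubickas, J. Jankauskas,
\emph{Simple linear relations between conjugate algebraic numbers of low
degree}, J. Ramanujan Math. Soc. \textbf{30} (2015), 219--235.

\bibitem{DS} A. Dubickas, C.J. Smyth,
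\emph{Problem 11123}, Amer. Math. Monthly \textbf{111} (2004).

\bibitem{EH} J.S. Ellenberg, W. Hardt,
\emph{Smyth's conjecture and a non-deterministic Hasse principle},
Preprint, 2025.

\bibitem{Gir} K. Girstmair,
\emph{Linear relations between roots of polynomials},
Acta Arith. \textbf{89} (1999), 53--96.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg,
\emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Rib} P. Ribenboim,
\emph{13 lectures on Fermat's last theorem}, Springer, 1979.

\bibitem{Sm} C.J. Smyth,
\emph{Additive and multiplicative relations connecting conjugate algebraic
numbers}, J. Number Theory \textbf{23} (1986), 243--254.

\bibitem{St} R. Stong,
\emph{Solution to Problem 11123}, Amer. Math. Monthly \textbf{113} (2006).

\bibitem{Vir} P. Virbalas,
\emph{Linear relations between three algebraic conjugates of degree twice a
prime}, Glas. Mat. Ser. III \textbf{60} (2025).

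\end{thebibliography}
\end{document}
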